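\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title{Exponential periods and volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Commelin, Habegger and Huber, a real exponential period is up to sign the volume of a compact set definable with the real exponential function and the restricted sine. We show that the sine is not needed: the real exponential field suffices, with $\pi$ as the only additional parameter. Alternatively, the exponential function may be restricted to $[0,1]$ if the values of the gamma function at rational points are allowed as parameters. Euler's constant requires no such parameter, which disproves a conjecture of Kaiser.

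We also describe a class of definable sets whose volumes are exactly the non-negative exponential periods. This answers a question of Commelin, Habegger and Huber.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An exponential period is the value of an integral
\[ \int_G \e^{-f}\omega \]
in which the domain, the function $f$ and the form $\omega$ are given by algebraic data. Examples are $\e$, $\sin 1$, $\Gamma(1/3)$ and Euler's constant $\gamma$. The notion goes back to Kontsevich and Zagier \cite{KZ}, and its motivic theory to Fres\'an and Jossen \cite{FJ}.

Let $k\subset\C$ be a field that is algebraic over $k_0=k\cap\R$. The main theorem of Commelin, Habegger and Huber \cite[Theorem~0.1]{CHH} has two parts. First, the naive, the cohomological and the motivic definition of exponential periods over $k$ produce the same ring $\Per(k)$. Second, if $\alpha\in\Per(k)$, then $|\Re(\alpha)|$ and $|\Im(\alpha)|$ are volumes of compact sets definable over $k_0$ in
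\[ \R_{\sin,\exp}=(\R,<,+,\cdot,{\sin}|_{[0,1]},\exp). \]
We sharpen the second part by shrinking the structure, and we supply a converse. Consider the o-minimal structures
\[ \R_{\exp}=(\R,<,+,\cdot,\exp),\qquad
 \R_{\RE}=(\R,<,+,\cdot,{\sin}|_{[0,1]},{\exp}|_{[0,1]}) \]
of Wilkie \cite{Wil} and Van den Dries \cite{vdD}. As $\Per(k)$ is stable under taking real and imaginary parts, it is enough to discuss real numbers.

\begin{thm}[Theorem~\ref{thm:final}]\label{thm:main}
Let $\alpha\in\R$.
\begin{enumerate}
\item If $\alpha\in\Per(k)$, then $|\alpha|$ is the volume of a compact set definable in $\R_{\exp}$ over $k_0(\pi)$. The same holds over $k_0(c,\sin c)$ for every real $c\neq0$.
\item If $\alpha\in\Per(k)$, then $|\alpha|$ is the volume of a compact set definable in $\R_{\RE}$ over $k_0(\Gamma(q)\mid q\in\Q,\ 0<q<1)$.
\item We have $\alpha\in\Per(k)$ if and only if $|\alpha|$ is the volume of a bounded set with separated variables over $k_0$, see Definition~\ref{defn:sep}.
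\end{enumerate}
\end{thm}

We comment on the three statements in turn.

\subsection{Periods without the sine}
The number $\pi$ is definable in $\R_{\sin,\exp}$. On the other hand, Bianconi \cite{Bia} proved that no restriction of the sine to an open interval is definable in $\R_{\exp}$, even with parameters. So (1) replaces the structure of \cite{CHH} by a proper reduct. Of the whole graph of the sine it retains a single point, and any point other than the origin will do. For $k=\Q$ and $c=\pi$, the sets are definable without parameters in $(\R,<,+,\cdot,x\mapsto\pi^x)$.

\subsection{Periods and restricted functions}
The compact sets in (2) are subanalytic, so the essential singularity of $\e^{-f}$ has disappeared. The numbers $\Gamma(q)$ are not known to be definable in $\R_{\sin,\exp}$ in general. Thus (2), unlike (1), does not formally contain the result of \cite{CHH}.

Kaiser \cite{Kai} introduced the real closed field of \emph{integrated algebraic numbers} and showed that it contains the real ordinary periods. In the introduction of that paper he conjectures that it does not contain $\gamma$. To accommodate exponential periods he passes to a ring defined with the unrestricted exponential function, see \cite[Theorem~C]{Kai}. Our proof of (2) shows that the original field is already large enough.

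\begin{cor}[Corollary~\ref{cor:kaiser}]
Every real exponential period over $\Q$ is an integrated algebraic number. In particular, so is $\gamma$.
\end{cor}

\subsection{The converse}
In \cite[Question~0.4]{CHH} the authors ask for a natural description of definable sets whose volumes are exponential periods. Part~(3) gives a class that yields all real exponential periods, up to sign, and nothing else.

\begin{defn}\label{defn:sep}
A set \emph{with separated variables} over $k_0$ is the image of a $k_0$-semi-algebraic set $G\subset\R^p\times[0,1]^q\times\R^r$ under the map
\[ \Phi(s,u,y)=(\e^{s_1},\dots,\e^{s_p},\sin u_1,\dots,\sin u_q,y_1,\dots,y_r). \]
\end{defn}

Some restriction on the shape of the sets is necessary. We show that for almost all $t\in\R$, neither $\e^{\e^t}$ nor $1/(1+\e^t)$ lies in $\Per(\Q(t))$. By the second example, it is not enough to forbid iteration of $\exp$.

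\subsection{Method of proof}
We use the comparison theorem of \cite{CHH} as it stands and work only with naive periods. The first step is a normal form: exponential periods are the integrals of $\e^{-x_1-ix_2}$ over suitable semi-algebraic subsets of $\R^n$, with respect to Lebesgue measure.

For (3), the main issue is to write a difference of two volumes as a single volume. Viu-Sos \cite{VS} does this for ordinary periods by translating small cubes. Translations destroy the separation of variables, so we combine his approximation by cubes with Taylor's formula.

For (1), we write the restricted sine as a parametric integral of a bounded function definable in $\R_{\exp}$. By the reflection formula, the essential point is to do this for $1/\Gamma$. Along the path of steepest descent, Hankel's formula becomes the integral of Nuttall and Bouwkamp, whose relation to the Lambert function $W$ is explained in \cite{KJC}. The equation of this path involves the sine. However, the path lies between two horizontal lines on which the complex exponential is definable, and the residue theorem moves the computation to these lines. The same device proves the known formula $\int_\R((\e^x-x)^2+\pi^2)^{-1}\md x=1/(1+W(1))$, usually credited to Adamchik.

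For (2), we make the exponent monomial, pass to a Mellin transform and replace intervals by circles. The appearance of $\Gamma(q)$ and $\gamma$ at this point is familiar. They occur in the asymptotics of $E$-functions, see Fischler and Rivoal \cite{FR}, and in the description of exponential period functions by $E$-functions announced by Fres\'an and Jossen \cite{Fre}. Our use of Laurent coefficients is close to that of Belkale and Brosnan \cite{BB}. The additional observations are that all coefficients, and $\gamma$ itself, are volumes in $\R_{\RE}$.

\subsection{Structure of the paper}
Section~\ref{sec:not} introduces volume functions, and Section~\ref{sec:normal} contains the normal form. The three parts of Theorem~\ref{thm:main} are then proved independently: (3) in Section~\ref{sec:sep}, (1) in Section~\ref{sec:sine}, and (2) in Sections~\ref{sec:cubes} and~\ref{sec:restricted}. Section~\ref{sec:non} gives volumes that are not periods. The results are assembled in Section~\ref{sec:concl}.

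\subsection{Outlook}
One would like to have (1) or (2) with no parameters beyond $k_0$. We can neither prove nor disprove this. A counterexample for (1) would show that $\pi$ is not definable in $\R_{\exp}$, and hence that $\e$ and $\pi$ are algebraically independent. For (2), Theorem~\ref{thm:restricted} reduces the problem to deciding whether the numbers $\Gamma(q)$ themselves are volumes in $\R_{\RE}$.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Exponential periods}
The fields $k$ and $k_0$ are as in the introduction. Unless another field is named, semi-algebraic means $k_0$-semi-algebraic. We identify $\C$ with $\R^2$ when speaking of semi-algebraic or definable functions. A pseudo-orientation of a semi-algebraic set is an orientation of a smooth semi-algebraic open subset whose complement has smaller dimension.

\begin{proposition}[{\cite[Lemmas~5.6 and~5.7, Corollary~5.8]{CHH}}]\label{prop:naive}
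The set $\Per(k)=\Per(k_0)$ is a $\bar k$-algebra and is stable under complex conjugation. It consists of the numbers $\int_G\e^{-f}\omega$, where
\begin{itemize}
\item $G$ is a closed pseudo-oriented semi-algebraic subset of some $\R^n$, say of dimension $d$;
\item $f$ is a rational function and $\omega$ a rational $d$-form, both defined over $k_0(i)$ and regular on $G$;
\item on $G$, the function $\Re(f)$ is proper and bounded from below, and $\Im(f)$ is bounded.
\end{itemize}
\end{proposition}

\subsection{Volume functions}
Let $\Sh$ be an o-minimal expansion of the real field. We regard parameters as part of the structure, writing $\R_{\exp,K}$ or $\R_{\RE,K}$ when the elements of $K$ are allowed. Thus \emph{definable} means definable without further parameters.

\begin{defn}
Let $T$ be a definable set. We call $g\colon T\to\C$ a \emph{volume function} if there is a bounded definable function $\kappa\colon T\times(0,1)^n\to\C$ with
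\[ g(t)=\int_{(0,1)^n}\kappa(t,u)\md u\qquad\text{for all }t\in T. \]
The numbers obtained when $T$ is a point form the set $\Vol(\Sh)\subset\C$.
\end{defn}

\begin{lemma}\label{lem:vol}\leavevmode
\begin{enumerate}
\item Bounded definable functions are volume functions. Volume functions are stable under sums, products, complex conjugation and pull-back along definable maps. In particular, $\Vol(\Sh)$ is a ring.
\item If $B\subset\R^m$ is bounded and definable and $g$ is a volume function on $T\times B$, then $\int_Bg(t,x)\md x$ is a volume function on $T$.
\item If $\kappa\colon T\times\R^n\to\C$ is definable and $\kappa(t,x)\prod_j(1+x_j^2)$ is bounded, then $\int_{\R^n}\kappa(t,x)\md x$ is a volume function on $T$.
\item If $\alpha\in\Vol(\Sh)$, then $|\Re(\alpha)|$ and $|\Im(\alpha)|$ are volumes of compact definable sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from Fubini's theorem, after extending by zero and rescaling in (2). For (3), substitute $x_j=v_j/(1-|v_j|)$ with $|v_j|<1$, so that $\md x_j=(1+|x_j|)^2\md v_j$.

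In (4), we may assume that $\alpha$ and $\kappa$ are real. Then $\alpha$ is the difference of the volumes of the two sets $\{(u,z)\mid 0<z<\pm\kappa(u)\}$. A bounded definable set has the same volume as its interior and its closure. By \cite[Lemma~3.22]{CHH}, which follows Viu-Sos, a difference of volumes of bounded open definable sets is up to sign the volume of one such set.
\end{proof}

\section{A normal form}\label{sec:normal}

For integers $n\geq2$, $R\geq3$ and $N\geq1$ we put
\[ D^n_{R,N}=\{x\in\R^n\mid x_1+R\geq2,\ |x_2|\leq R,\ |x_j|\leq(x_1+R)^N\text{ for }j\geq3\}. \]
A semi-algebraic set is called \emph{moderate} if it is contained in some $D^n_{R,N}$.

\begin{lemma}\label{lem:poly}\leavevmode
\begin{enumerate}
\item There are $p_1,p_2\in\Q[u]$ with $\int_0^1p_1\e^{-iu}\md u=1$ and $\int_0^1p_2\e^{-iu}\md u=i$.
\item For every integer $R\geq3$ there is $\nu_R\in\Q[u]$ such that $\nu_R\geq1$ on $\R$ and $\int_{-R}^R\nu_R\e^{-iu}\md u=0$.
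\item We have $\int_0^1\bigl(1+\frac12(1-u)^2\bigr)\cos u\md u=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any polynomial $\eta$, the derivative of $(\eta'+i\eta)\e^{-iu}$ is $(\eta''+\eta)\e^{-iu}$. All our polynomials have the form $\eta''+\eta$. In (1) take $\eta=-u(1-u)^2$ and $\eta=-(1+2u)(1-u)^2$. In (2) take $\eta=(R^2-u^2)^2$, which gives
\[ \nu_R=(u^2+6-R^2)^2+8R^2-36. \]
In (3) take $\eta=\frac12(1-u)^2$ and pass to the real part.
\end{proof}

\begin{proposition}\label{prop:normal}
The elements of $\Per(k)$ are exactly the Lebesgue integrals
\[ \int_G\e^{-x_1-ix_2}\md x_1\cdots\md x_n \]
over moderate sets $G\subset\R^n$, for varying $n$.
\end{proposition}
\begin{proof}
Such an integral does not change if we replace $G$ by the closure of its interior. It then lies in $\Per(k)$ by Proposition~\ref{prop:naive}.

Conversely, let $\alpha=\int_G\e^{-f}\omega$ be as in that proposition, and write $\omega=\sum_Ia_I\md x_I$. Fix $I$. Up to a set of smaller dimension, $G$ is a finite disjoint union of connected oriented semi-algebraic manifolds, on each of which either $\md x_I$ vanishes or the coordinates $x_I$ form a chart; compare \cite[Lemma~3.9]{CHH}. Hence $\alpha$ is a finite sum of integrals
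\begin{equation}\label{eq:piece}
 \int_Ua(y)\e^{-g(y)-ih(y)}\md y.
\end{equation}
Here $U\subset\R^d$, $a\colon U\to\C$ and $g,h\colon U\to\R$ are semi-algebraic, $g$ is bounded from below and $h$ is bounded. As $\Re(f)$ is proper and $a_I$ is continuous on $G$, the supremum of $|y|+|a(y)|$ on $\{g\leq T\}$ is finite. It is a non-decreasing semi-algebraic function of $T$, so it grows at most polynomially. In particular, \eqref{eq:piece} converges absolutely.

Consider the real function on $\R^2\times\R^d$ that equals
\[ \Re(a(y))\,p_1(x_2-h(y))+\Im(a(y))\,p_2(x_2-h(y)) \]
if $y\in U$, $x_1\geq g(y)$ and $0\leq x_2-h(y)\leq1$, and vanishes elsewhere. By Lemma~\ref{lem:poly}~(1), its integral against $\e^{-x_1-ix_2}$ is \eqref{eq:piece}. Adding these functions, we find $D=D^{d+2}_{R,N}$ and a semi-algebraic $\rho\colon D\to\R$ with
\[ \alpha=\int_D\rho(x)\e^{-x_1-ix_2}\md x,\qquad|\rho(x)|\leq(x_1+R)^N. \]
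By Lemma~\ref{lem:poly}~(2), the function $\rho^+(x)=\rho(x)+(x_1+R)^N\nu_R(x_2)$ is non-negative and gives the same integral. So $\alpha$ is the integral of $\e^{-x_1-ix_2}$ over the moderate set $\{(x,z)\in D\times\R\mid0\leq z\leq\rho^+(x)\}$.
\end{proof}

\begin{rem}
In particular, domains of full dimension in $\R^n$ suffice, even with a linear exponent. The opposite was tentatively expected in \cite[Remark~5.22]{CHH}.
\end{rem}

\begin{cor}\label{cor:normal}
Let $\alpha\in\Per(k)$. There are integers $n\geq2$, $R\geq3$, $m\geq0$ and semi-algebraic sets $S\subset[2,\infty)\times[-R,R]^{n-1}$ and $S'\subset(0,\frac12]\times[-R,R]^{n-1}$ with
\begin{equation}\label{eq:normal}
 \alpha=\e^R\int_S\tau^m\e^{-\tau}\e^{-iz_1}\md\tau\md z
 =\e^R\int_{S'}v^{-m-2}\e^{-1/v}\e^{-iz_1}\md v\md z.
\end{equation}
\end{cor}
\begin{proof}
On $G\subset D^n_{R,N}$ substitute $\tau=1/v=x_1+R$, $z_1=x_2$ and $z_{j-1}=x_j/\tau^N$ for $j\geq3$. Then $m=N(n-2)$.
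\end{proof}

\section{Sets with separated variables}\label{sec:sep}

We keep the notation of Definition~\ref{defn:sep}. The set $\Phi(G)$ is bounded if and only if
\[ G\subset(-\infty,M]^p\times[0,1]^q\times[-M,M]^r \]
for some integer $M$. In this case we call $G$ \emph{admissible}. The volume of $\Phi(G)$ is $\mu(G)$, where
\[ \md\mu=\e^{s_1+\dots+s_p}\cos u_1\cdots\cos u_q\md s\md u\md y. \]
Let $\mathcal W$ be the set of all $\mu(G)$ with $G$ admissible. It contains $\Q_{\geq0}$, and it contains $\e^x=\int_{-\infty}^x\e^s\md s$ for $x\in\Q$.

\subsection{Sums and differences}

\begin{lemma}\label{lem:semiring}
If $G$ is admissible and $\rho\colon G\to\R_{\geq0}$ is bounded and semi-algebraic, then $\int_G\rho\md\mu\in\mathcal W$. The set $\mathcal W$ is stable under sums and products.
\end{lemma}
\begin{proof}
For the first claim take the region under the graph of $\rho$, and for products take Cartesian products. We have
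\[ 1=\int_{-\infty}^0\e^s\md s=\int_0^1\Bigl(1+\frac{(1-u)^2}2\Bigr)\cos u\md u=\int_0^1\md y. \]
Multiplication by the corresponding sets preserves $\mu(G)$ and increases $(p,q,r)$ by $(1,0,0)$, $(0,1,1)$ and $(0,0,1)$, respectively. So any two admissible sets may be assumed to have the same $(p,q,r)$, with $r\geq1$. An integer translation in $y_1$ makes them disjoint.
\end{proof}

\begin{proposition}\label{prop:difference}
If $a,b\in\mathcal W$, then $|a-b|\in\mathcal W$.
\end{proposition}
\begin{proof}
For real numbers, write $a\preceq b$ if $b-a\in\mathcal W$. This relation is transitive and implies $a\leq b$. It is compatible with addition and with multiplication by elements of $\mathcal W$. Let $\mathcal A$ be the set of real $a$ for which there are rational numbers $a_-\preceq a\preceq a_+$ with $a_+-a_-$ arbitrarily small. It is a $\Q$-vector space containing $\Q$. Its positive elements lie in $\mathcal W$, because we may take $a_->0$. Hence it suffices to show $\mathcal W\subset\mathcal A$.

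If $a,b\in\mathcal A$ are positive, with positive rational bounds, then
\[ a_-b_-\preceq ab_-\preceq ab\preceq a_+b\preceq a_+b_+. \]
Every element of $\mathcal A$ is a difference of positive ones, so $\mathcal A$ is a ring.

Let $x\in\Q\cap[0,1]$. Taylor's formula reads
\begin{align*}
 \e^{-x}-\sum_{j=0}^n\frac{(-x)^j}{j!}&=(-1)^{n+1}\int_{-x}^0\frac{(x+s)^n}{n!}\e^s\md s,\\
 \sin x-\sum_{j=0}^{n-1}\frac{(-1)^jx^{2j+1}}{(2j+1)!}&=(-1)^n\int_0^x\frac{(x-u)^{2n}}{(2n)!}\cos u\md u.
\end{align*}
The integrals lie in $\mathcal W$ and tend to $0$, and the signs alternate. Thus $\e^{-x}$ and $\sin x$ lie in $\mathcal A$. If $0<a_-\preceq\e^{-x}\preceq a_+$, then multiplication by $\e^x/a_\pm\in\mathcal W$ gives $1/a_+\preceq\e^x\preceq1/a_-$. As $\mathcal A$ is a ring, it contains $\e^x$ for all $x\in\Q$. Therefore it contains $\mu(B)$ whenever $B$ is a finite union of admissible boxes with endpoints in $\Q\cup\{-\infty\}$.

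Now let $G$ be admissible. There are such unions $B_-\subset G\subset B_+$ with $\mu(B_+\ssm B_-)$ arbitrarily small. Indeed, the part of an ambient box where some $s_j$ is very negative has small measure, and the rest of $G$ is bounded and Jordan measurable. The sets $G\ssm B_-$ and $B_+\ssm G$ are admissible, so $\mu(B_-)\preceq\mu(G)\preceq\mu(B_+)$. This shows $\mu(G)\in\mathcal A$.
\end{proof}

\subsection{Comparison with periods}

\begin{thm}\label{thm:sep}
We have $\mathcal W=\Per(k)\cap\R_{\geq0}$.
\end{thm}
\begin{proof}
Let $G$ be admissible, without loss of generality the closure of its interior. Expanding the cosines writes $\mu(G)$ as the average of the $2^q$ integrals
\[ \int_G\e^{-f}\md s\md u\md y,\qquad f=-(s_1+\dots+s_p)+i(\pm u_1\pm\dots\pm u_q). \]
Each of them satisfies the conditions of Proposition~\ref{prop:naive}. Hence $\mu(G)\in\Per(k)$.

Conversely, let $\alpha\in\Per(k)$ be real and write it as in \eqref{eq:normal}. The map $s\mapsto\tau=-\sum s_j$ on $(-\infty,0]^{m+1}$ sends the measure $\e^{\sum s_j}\md s$ to $\tau^m\e^{-\tau}\md\tau/m!$. Therefore
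\[ \alpha=m!\,\e^R\int_G\e^{-iy_1}\md\mu \]
with the admissible set $G=\{(s,y)\mid s\in(-\infty,0]^{m+1},\ (-\sum s_j,y)\in S\}$. On the part $G_\pm$ where $\pm y_1>0$, we have
\[ \e^{-iy_1}=\Bigl(1-2\sin^2\frac{|y_1|}{2R}\mp i\sin\frac{|y_1|}R\Bigr)^R. \]
After expanding and taking real parts, $\e^{-R}\alpha$ becomes a $\Z$-linear combination of integrals $\int_{G_\pm}\sin\theta_1\cdots\sin\theta_q\md\mu$ with semi-algebraic $\theta_j\colon G_\pm\to[0,1]$. Such an integral is the measure of the admissible set
\[ \{(s,u,y)\mid(s,y)\in G_\pm,\ 0\leq u_j\leq\theta_j(s,y)\text{ for all }j\}. \]
By Lemma~\ref{lem:semiring}, $\alpha$ is a difference of two elements of $\mathcal W$. Proposition~\ref{prop:difference} gives $|\alpha|\in\mathcal W$.
\end{proof}

\section{Eliminating the sine}\label{sec:sine}

\subsection{An integral for the reciprocal gamma function}
Fix $b\in[\pi,2\pi]$. We put $F(w)=1+w-\e^w$ and, for $t>0$ and $x\in\R$,
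\[ K(t,x)=\frac1{t-F(x)}-\frac1{t-F(x+ib)}. \]

\begin{lemma}\label{lem:bound}
There is a constant $C$ with $|K(t,x)|\leq C(1+t)^2/(t+x^2)$.
\end{lemma}
\begin{proof}
Let $A=t-F(x)$ and $B=t-F(x+ib)$. From $\e^x-1-x\geq x^2/(2+|x|)$ we get $A\geq(t+x^2)/(2+|x|)$. As $\sin b\leq0$, we have $|B|\geq|\Im(B)|\geq\pi$. This settles the range $|x|\leq t+4$, where $t+x^2=O((1+t)^2)$.

If $x\geq t+4$, then $A\geq x^2/2$ and $|B|\geq\e^x-x-1-2\pi\geq x^2/2$. Hence $|K|\leq4/x^2$. If $x\leq-t-4$, then $A$ and $\Re(B)$ are at least $|x|/2$, while $|A-B|\leq2+2\pi<9$. Hence $|K|\leq36/x^2$. In both cases $t+x^2\leq2x^2$.
\end{proof}

\begin{proposition}\label{prop:gamma}
For $s>0$ we have, with absolute convergence,
\begin{equation}\label{eq:gamma}
 \frac1{\Gamma(s+1)}=\frac{\e^ss^{-s}}{2\pi^2}\int_0^\infty\!\!\int_{-\infty}^\infty\e^{-st}\,\Re(K(t,x))\md x\md t.
\end{equation}
\end{proposition}
\begin{proof}
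Convergence follows from Lemma~\ref{lem:bound}. For $t>0$ we solve $F(w)=t$ with $w=x+iy$ and $0\leq y\leq2\pi$. There is no solution with $y=0$, since $F\leq0$ on $\R$. There is none with $y\geq\pi$, since then $\Im(F)=y-\e^x\sin y\geq\pi$. For $0<y<\pi$, the value $F(w)$ is real exactly when $\e^x=y/\sin y$, and then it equals
\[ \phi(y)=1+\log\frac y{\sin y}-y\cot y. \]
We have $y\phi'(y)=(1-y\cot y)^2+y^2>0$, and $\phi$ maps $(0,\pi)$ onto $(0,\infty)$. So there is exactly one solution $w(t)$ in the strip. It is simple because $F'(w)=1-\e^w$, and $\Im(w(t))=\phi^{-1}(t)$.

The function $1/(t-F(w))$ has residue $-w'(t)$ at $w(t)$. It tends to $0$ uniformly at both ends of the strip $0\leq y\leq b$. By the residue theorem, $\int_\R K(t,x)\md x=-2\pi i\,w'(t)$. Thus
\begin{equation}\label{eq:residue}
 \int_\R\Re(K(t,x))\md x=2\pi\,(\phi^{-1})'(t).
\end{equation}

Next we use Hankel's formula $1/\Gamma(s+1)=\frac1{2\pi i}\int\e^zz^{-s-1}\md z$ on the contour
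\[ z=s\e^w=s(y\cot y+iy),\qquad w=\log\frac y{\sin y}+iy,\qquad-\pi<y<\pi. \]
The integrand becomes $\e^ss^{-s}\e^{-s\phi(y)}\md w$. Both $\phi$ and $\Re(w)$ are even in $y$, so
\[ \frac1{\Gamma(s+1)}=\frac{\e^ss^{-s}}\pi\int_0^\pi\e^{-s\phi(y)}\md y. \]
This is the integral of Nuttall and Bouwkamp. Substituting $t=\phi(y)$ and inserting \eqref{eq:residue} gives the claim.
\end{proof}

\begin{ex}
For $b=\pi$ the kernel is
\[ \Re(K(t,x))=\frac1{t-1-x+\e^x}-\frac{t-1-x-\e^x}{(t-1-x-\e^x)^2+\pi^2}. \]
Since $\sin(\pi s)=\pi/(\Gamma(s)\Gamma(1-s))$, this already expresses the sine as a fourfold integral involving only $\exp$, $\log$ and $\pi$.
\end{ex}

\subsection{The sine as a volume function}

\begin{proposition}\label{prop:sine}
Let $c\neq0$ be real and $R\geq1$ an integer. Then $\theta\mapsto\e^{i\theta}$ is a volume function on $[-R,R]$ for the structure $\R_{\exp,\Q(c,\sin c)}$. So is the constant $1/\pi$.
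\end{proposition}
\begin{proof}
Choose $b\in\Q c$ with $\pi<b<2\pi$. For $q\in\Q$, the number $\e^{iqb}$ is algebraic over $\Q(\sin c)$ and hence definable. So the complex exponential is definable on the line $\Im(w)=qb$. In particular, $K$ is definable. We put $\zeta=\e^{ib/2}$ and note that neither $\zeta$ nor $\zeta^2$ is real.

\textbf{Step 1.} The only pole of $w^{-2}(1+\e^w)^{-1}$ with $b/2\leq\Im(w)\leq b$ is $i\pi$, with residue $\pi^{-2}$. Hence
\[ \frac{2i}\pi=\int_\R\Bigl(\frac1{(x+ib/2)^2(1+\zeta\e^x)}-\frac1{(x+ib)^2(1+\zeta^2\e^x)}\Bigr)\md x. \]
By Lemma~\ref{lem:vol}~(3), the constant $1/\pi$ is a volume function.

\textbf{Step 2.} Let $s\in[\frac13,\frac23]$. In \eqref{eq:gamma} substitute $t=\tau^2$ and $x=\tau\xi$ with $\tau>0$. By Lemma~\ref{lem:bound}, the new integrand satisfies
\[ \bigl|2\tau^2\e^{-s\tau^2}K(\tau^2,\tau\xi)\bigr|\leq\frac{2C(1+\tau^2)^2\e^{-\tau^2/3}}{1+\xi^2}. \]
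Lemma~\ref{lem:vol}~(3) and Step~1 show that $1/\Gamma(s)=s/\Gamma(s+1)$ is a volume function on $[\frac13,\frac23]$.

\textbf{Step 3.} Euler's integral
\[ \int_\R\frac{z\,\e^{sx}}{\e^x+z}\md x=z^s\,\Gamma(s)\Gamma(1-s) \]
holds for $z>0$, and by analytic continuation for $|\arg z|<\pi$. For $z=\zeta$ and $s\in[\frac13,\frac23]$ the integrand is definable and $O(\e^{-|x|/3})$. Together with Step~2, this shows that $\zeta^s=\e^{ibs/2}$ is a volume function on $[\frac13,\frac23]$. Finally, choose an integer $N\geq12R/b$. For $|\theta|\leq R$ we have
\[ \e^{i\theta}=\bigl(\e^{-ib/4}\zeta^s\bigr)^N\qquad\text{with}\qquad s=\frac12+\frac{2\theta}{Nb}\in\Bigl[\frac13,\frac23\Bigr].\qedhere \]
\end{proof}

\begin{thm}\label{thm:exp}
For every real $c\neq0$ we have $\Per(k)[1/\pi]\subset\Vol(\R_{\exp,k_0(c,\sin c)})$.
\end{thm}
\begin{proof}
In the second integral of \eqref{eq:normal}, the set $S'$ and the function $v^{-m-2}\e^{-1/v}$ are bounded and definable. The claim follows from Proposition~\ref{prop:sine} and Lemma~\ref{lem:vol}~(1) and~(2).
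\end{proof}

\section{Cube decompositions}\label{sec:cubes}

We need a variant of the rectilinearisation theorems of Hironaka \cite{Hir} and Parusi\'nski \cite{Par} in which the pieces are disjoint and semi-algebraic over $k_0$. We include a proof by Jung's method.

\begin{defn}
A function on $(0,1)^n$ is a \emph{unit} if it extends to a complex-valued analytic function without zeros near $[0,1]^n$. It is \emph{normal} if it is zero or of the form $y^aU$ with $a\in\Na_0^n$ and $U$ a unit.

A \emph{cube chart} is a semi-algebraic diffeomorphism from $(0,1)^n$ onto an open subset of $\R^n$ that extends analytically to a neighbourhood of $[0,1]^n$. A \emph{cube decomposition} of $S\subset\R^n$ is a finite family of cube charts whose images are disjoint, lie in $S$ and cover $S$ up to a null set.
\end{defn}

A cube decomposition can be refined by composing each of its charts with a cube decomposition of $(0,1)^n$. Composition with a monomial map preserves normal functions.

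\begin{lemma}\label{lem:toric}
Given finitely many monomials, there is a cube decomposition of $(0,1)^n$ by monomial maps on each of which they become totally ordered by divisibility.
\end{lemma}
\begin{proof}
In the coordinates $-\log y_j$ the cube is an orthant. Cut it along the hyperplanes orthogonal to the differences of the given exponents, and subdivide into rational simplicial cones. Generators $v_1,\dots,v_n\in\Na_0^n$ of such a cone define a monomial chart that turns $y^a$ into $\prod_jy_j^{\langle a,v_j\rangle}$. For two given exponents $a,a'$, the numbers $\langle a-a',v_j\rangle$ are all non-negative or all non-positive.
\end{proof}

\begin{proposition}\label{prop:cubes}
Let $S\subset\R^n$ and $f_1,\dots,f_r\colon S\to\R$ be bounded and semi-algebraic. Then $S$ has a cube decomposition on whose charts all $f_j$ are normal.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose non-zero polynomials $Q_j\in k_0[x][X]$, divisible by $X$ and square-free over $k_0(x)$, with $Q_j(x,f_j(x))=0$ outside a hypersurface. Choose a non-zero $p\in k_0[x]$ that is divisible by their leading coefficients and discriminants. We also require that $p$ vanishes on the boundary of $S$, and that on $S\ssm\{p=0\}$ each $f_j$ is continuous and a root of $Q_j$. After a linear change of coordinates over $\Q$ and scaling, $p$ is monic in $x_n$.

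\textbf{Step 1.} We make $p$ normal. Write $p=\prod_j(x_n-\xi_j)$, with the complex roots in lexicographic order. They are bounded semi-algebraic functions on the projection of $S$ to $\R^{n-1}$. By induction, this projection has a cube decomposition on whose charts all $\Re(\xi_j)$, $\Im(\xi_j)$ and $\Re(\xi_j-\xi_l)$ are normal. Fix one chart. A real normal function has constant sign, so the graphs of the $\Re(\xi_j)$ cut the cylinder over the chart into connected open bands on which $p\neq0$. Each band lies in $S$ or is disjoint from it, and the unbounded ones are disjoint from it.

We cut a band $\lambda<x_n<\lambda'$ in $S$ into two halves, with the charts
\[ x_n=\lambda+\tfrac12(\lambda'-\lambda)y_n\qquad\text{and}\qquad x_n=\lambda'-\tfrac12(\lambda'-\lambda)y_n. \]
On either half we have
\[ x_n-\xi_j=\pm(N_1+N_2)+iN_3 \]
with real normal functions $N_1\geq0$, $N_2>0$ and $N_3=-\Im(\xi_j)$. On the lower half, for instance, take $N_1=\lambda-\Re(\xi_j)$ and $N_2=\frac12(\lambda'-\lambda)y_n$ if $\Re(\xi_j)\leq\lambda$. Otherwise take $N_1=\Re(\xi_j)-\lambda'$ and $N_2=(\lambda'-\lambda)(1-\frac12y_n)$.

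By Lemma~\ref{lem:toric} we may assume that all monomials involved are totally ordered. Divide $x_n-\xi_j$ by the smallest monomial among those of its non-zero terms $N_1,N_2,N_3$. The quotient is analytic near $[0,1]^n$, and its real or its imaginary part is a unit. So all $x_n-\xi_j$ are normal, and so is $p$.

\textbf{Step 2.} Let $\sigma$ be one of the resulting charts, with $p\circ\sigma=y^aU$. Put $L=\prod_j(\deg_XQ_j)!$ and $\tau(y)=(y_1^L,\dots,y_n^L)$. We claim that $h=f_j\circ\sigma\circ\tau$ is normal. Choose convex open neighbourhoods $\Omega,\Omega'\subset\C$ of $[0,1]$ such that $\sigma$, $U$ and $1/U$ are holomorphic on $\Omega^n$ and $\tau(\Omega'^n)\subset\Omega^n$.

The roots of $Q_j(\sigma(y),X)$ form an unramified covering of $(\Omega\ssm\{0\})^n$. The fundamental group is $\Z^n$, so the pull-back along $\tau$ is trivial. Hence $h$ extends to a holomorphic root on $(\Omega'\ssm\{0\})^n$. As $0$ is one of the roots, $h$ vanishes identically or nowhere. The product of $h$ and $p\circ\sigma\circ\tau$ is locally bounded on $\Omega'^n$, because the leading coefficient of $Q_j$ divides $p$. So $h$ is meromorphic on $\Omega'^n$. If it is non-zero, its divisor lies in the coordinate hyperplanes, and $h=y^{a'}U'$ with $a'\in\Z^n$ and $U'$ a unit. Since $h$ is bounded on the cube, $a'\in\Na_0^n$.
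\end{proof}

\section{Restricting the exponential}\label{sec:restricted}

The structure $\R_{\RE}$ defines $\pi$. It also defines the complex exponential on bounded definable sets, and the principal logarithm on compact definable subsets of $\C\ssm\R_{\leq0}$. In this section, $\oint_{|u|=r}$ denotes the integral along $u=r\e^{i\theta}$, $0\leq\theta\leq2\pi$, with $u^\lambda=r^\lambda\e^{i\lambda\theta}$. If $h$ is holomorphic near the disc $|u|\leq r$ and $\Re(\lambda)>0$, then termwise integration gives
\begin{equation}\label{eq:circle}
 \oint_{|u|=r}u^{\lambda-1}h(u)\md u=(\e^{2\pi i\lambda}-1)\int_0^ru^{\lambda-1}h(u)\md u.
\end{equation}

\subsection{Euler's constant}

\begin{lemma}\label{lem:euler}
The ring $\Vol(\R_{\RE})$ contains $\gamma$. It also contains $\Gamma^{(m)}(q)/\Gamma(q)$ for all $m\geq0$ and all rational $q>0$.
\end{lemma}
\begin{proof}
Let $\psi=\Gamma'/\Gamma$ and $H=\psi+\gamma$. For $\Re(s)>0$, we have the classical formula $H(s)=\int_0^1\frac{1-u^{s-1}}{1-u}\md u$. If moreover $s\notin\Z$, then \eqref{eq:circle} gives
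\[ H(s)=\log2+\int_{1/2}^1\frac{1-u^{s-1}}{1-u}\md u-\frac1{\e^{2\pi is}-1}\oint_{|u|=1/2}\frac{u^{s-1}}{1-u}\md u. \]
So $H$ is a volume function on every circle in the right half plane that has rational centre and radius and avoids $\Z$. By Cauchy's formula, $H$ and its derivatives are volume functions on every closed interval with positive rational endpoints. Now
\[ \int_1^2H(s)\md s=\log\Gamma(2)-\log\Gamma(1)+\gamma=\gamma. \]
Hence $\Vol(\R_{\RE})$ contains $\gamma$ and all $\psi^{(m)}(q)$. Finally, $\Gamma^{(m)}/\Gamma$ is a polynomial over $\Z$ in $\psi$ and its derivatives.
\end{proof}

\subsection{Integrals over a cube}
We put
\[ \mathcal M=\sum_{q\in\Q\cap(0,1]}\Gamma(q)\cdot\Vol(\R_{\RE,k_0})\subset\C. \]

\begin{proposition}\label{prop:mellin}
Let $v,J,h$ be real semi-algebraic functions on $(0,1)^n$ that are analytic near $[0,1]^n$, with $v$ positive and normal. Let $A=J\e^{-ih}$ and $M\in\Na_0$. Then
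\[ I=\int_{(0,1)^n}v^{-M}\e^{-1/v}A\md y\in\mathcal M. \]
\end{proposition}
\begin{proof}
\textbf{Step 1.} Cut each factor $(0,1)$ at a small rational $\delta>0$ and rescale the $2^n$ pieces. After renumbering the variables, we may assume
\[ v=y_1^{a_1}\cdots y_l^{a_l}U,\qquad a_j\geq1, \]
where $U,J,h$ are holomorphic near $P=\{z\in\C\mid|z|\leq1\}^l\times[0,1]^{n-l}$, and where $U\neq0$ and $|\arg U|\leq\pi/4$ on $P$. These extensions are continuous and algebraic over $k_0(y)$, hence semi-algebraic on $P$.

Let $\mathcal T\subset P$ be the chain on which $y_j=\e^{i\theta_j}$, $0\leq\theta_j\leq2\pi$, for $j\leq l$, while the other variables run through $[0,1]$. On $\mathcal T$ we use $\log v=i\sum a_j\theta_j+\log U$. Applying \eqref{eq:circle} in $y_1,\dots,y_l$, we get for $\Re(s)>0$
\[ Z(s):=\int_{(0,1)^n}v^sA\md y=\frac1{\Delta(s)}\int_{\mathcal T}v^sA\md y,\qquad\Delta(s)=\prod_{j=1}^l(\e^{2\pi ia_js}-1). \]
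This continues $Z$ meromorphically to $\C$. Its poles lie in $\frac1L\Z$, where $L=a_1\cdots a_l$. Put $\epsilon=1/(2L)$. The quotients $\e^{ia_j\theta_js}/(\e^{2\pi ia_js}-1)$ are uniformly bounded on the set where $\Re(s)\in\epsilon+\Z$ or $|\Im(s)|\geq1$. On this set we therefore have, for some $C\geq1$,
\begin{equation}\label{eq:Zbound}
 |Z(s)|\leq C^{1+|\Re(s)|}\,\e^{\pi|\Im(s)|/4}.
\end{equation}

\textbf{Step 2.} Mellin inversion for $\e^{-x}$ and Fubini's theorem give
\[ I=\frac1{2\pi i}\int_{\Re(s)=\epsilon}\Gamma(s+M)Z(s)\md s. \]
In vertical strips $\Gamma$ decays like $\e^{-\pi|\Im(s)|/2}$ up to a power of $|\Im(s)|$. By \eqref{eq:Zbound} we may shift the line to the left by any integer $j$, collecting residues. For $\Re(s)=\epsilon$ and $j>M$, the functional equation gives
\[ |\Gamma(s+M-j)|\leq\frac{2|\Gamma(s)|}{(j-M-1)!}. \]
So the integral over the shifted line tends to $0$. Let $\mathcal C$ be the positively oriented boundary of the rectangle $\epsilon-1\leq\Re(s)\leq\epsilon$, $|\Im(s)|\leq1$. As $\Delta$ has period $1$, we obtain
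\begin{equation}\label{eq:sum}
 I=\sum_{j\geq0}\frac1{2\pi i}\int_{\mathcal C}\frac{\Gamma(s+M-j)}{\Delta(s)}\int_{\mathcal T}v^{s-j}A\md y\md s.
\end{equation}

\textbf{Step 3.} By \eqref{eq:circle}, the beta integral and analytic continuation,
\[ \oint_{|u|=1}u^{\lambda-1}(1-u)^j\md u=\frac{(\e^{2\pi i\lambda}-1)\,j!}{\lambda(\lambda+1)\cdots(\lambda+j)} \]
for $\lambda\notin\Z$. With $\lambda=-s-M$ this reads
\[ \Gamma(s+M-j)=\frac{\Gamma(s+M+1)}{1-\e^{-2\pi is}}\oint_{|u|=1}u^{-s-M-1}\frac{(u-1)^j}{j!}\md u. \]
We insert this into \eqref{eq:sum}. As $1/v$ is bounded on $\mathcal T$, we may sum under the integral signs. The result is
\begin{equation}\label{eq:compact}
 I=\frac1{2\pi i}\int_{\mathcal C}\Gamma(s+M+1)\Psi(s)\md s,
\end{equation}
where
\[ \Psi(s)=\frac1{(1-\e^{-2\pi is})\Delta(s)}\int_{\mathcal T}\oint_{|u|=1}v^su^{-s-M-1}\e^{(u-1)/v}A\md u\md y. \]

\textbf{Step 4.} The function $\Psi$ is meromorphic with poles in $\frac1L\Z$. For bounded $s$, all exponentials in its definition have bounded arguments. So $\Psi$ is a volume function for $\R_{\RE,k_0}$ on the circle of radius $\epsilon$ around any point of $\frac1L\Z$. Consequently its Laurent coefficients at these points lie in $\Vol(\R_{\RE,k_0})$. Inside $\mathcal C$ we have $\Re(s+M+1)>0$. The residue theorem applied to \eqref{eq:compact} now writes $I$ as a finite linear combination of numbers $\Gamma^{(m)}(q)$, $q\in\Q_{>0}$, with coefficients in $\Vol(\R_{\RE,k_0})$. We conclude by Lemma~\ref{lem:euler} and $\Gamma(q+1)=q\Gamma(q)$.
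\end{proof}

\begin{thm}\label{thm:restricted}
We have $\Per(k)[1/\pi]\subset\mathcal M$. Every element of $\mathcal M$ is integral over $\Vol(\R_{\RE,k_0})$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:cubes} to the set $S'$ and the function $v$ in \eqref{eq:normal}. Each chart $\sigma$ contributes an integral as in Proposition~\ref{prop:mellin}, with $h=z_1\circ\sigma$ and $J=\pm\det D\sigma$. As $\e^R$ and $1/\pi$ are definable, the first claim follows.

For the second, let $q>0$ be rational with denominator $m$. Then
\[ \Gamma(q)^m=(mq-1)!\prod_{j=1}^{m-1}\int_0^1u^{jq-1}(1-u)^{q-1}\md u. \]
Split each integral at $\frac12$, and substitute $u=w^m$ in one half and $1-u=w^m$ in the other. The integrands become bounded and $\Q$-semi-algebraic. Hence $\Gamma(q)^m\in\Vol(\R_{\RE})$.
\end{proof}

\section{Volumes that are not periods}\label{sec:non}

The authors of \cite{CHH} expect that $\e^\e$ is not an exponential period over $\Q$. We do not prove this, but the analogous statement at a generic point follows from the normal form.

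\begin{proposition}\label{prop:non}
Let $g$ be an analytic function on an open interval that satisfies no non-zero homogeneous linear differential equation with polynomial coefficients. Then $g(t)\notin\Per(\Q(t))$ for almost all $t$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:normal}, every element of $\Per(\Q(t))$ is the value at $t$ of a function
\[ V(t)=\int_{\R^n}u(t,x)\md x,\qquad u(t,x)=\mathbf 1_G(t,x)\,\e^{-x_1-ix_2}, \]
where $G\subset\R\times D^n_{R,N}$ is $\Q$-semi-algebraic. There are only countably many such $V$. So it suffices to show that each of them differs from $g$ almost everywhere.

Up to a null set, $G$ is a finite disjoint union of sets $\{p_1>0,\dots,p_r>0\}$ with polynomials $p_j$. The characteristic function of such a set generates a holonomic module over the Weyl algebra, see \cite[\S2]{Oak}. This property is preserved by sums and by multiplication with the exponential of a linear form. Hence the distribution $u$ generates a holonomic module $\mathcal N$. By Bernstein's theorem on direct images \cite{Ber}, the quotient $\mathcal N/\sum_j\partial_{x_j}\mathcal N$ is holonomic over the Weyl algebra in $t$. So there are operators $L(t,\partial_t)\neq0$ and $Q_j$ with polynomial coefficients such that
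\[ Lu=\sum_j\partial_{x_j}Q_ju. \]
Evaluate this on $\varphi(t)\chi(x/T)$, where $\varphi$ and $\chi$ are test functions and $\chi=1$ near $0$, and let $T\to\infty$. The product of $u$ with any polynomial is integrable on $\mathrm{supp}(\varphi)\times\R^n$. Therefore the right hand side tends to $0$, and $LV=0$ as a distribution.

Away from the finitely many zeros of the leading coefficient of $L$, it follows that $V$ agrees almost everywhere with an analytic solution of $L$. If $V=g$ on a set of positive measure, then $Lg=0$ by the identity theorem. This contradicts the assumption.
\end{proof}

\begin{ex}
The proposition applies to $\e^{\e^t}$, whose $n$-th derivative is $\e^{\e^t}$ times a polynomial of degree $n$ in $\e^t$. It also applies to $1/(1+\e^t)$, which has infinitely many complex poles. Both numbers are lengths of intervals definable over $\Q(t)$ in $\R_{\exp}$ and in $\R_{\RE}$. So for $k=\Q(t)$ and almost all $t$, the converses of Theorem~\ref{thm:main}~(1) and~(2) fail, as does the converse of the volume statement in \cite{CHH}.
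\end{ex}

\section{Conclusion}\label{sec:concl}

\begin{thm}\label{thm:final}
Let $k\subset\C$ be algebraic over $k_0=k\cap\R$. For $\alpha\in\C$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is an exponential period over $k$;
\item $\alpha=\int_G\e^{-x_1-ix_2}\md x$ for a moderate $k_0$-semi-algebraic set $G\subset\R^n$;
\item $|\Re(\alpha)|$ and $|\Im(\alpha)|$ are volumes of bounded sets with separated variables over $k_0$.
\end{enumerate}
For these numbers, and more generally for $\alpha\in\Per(k)[1/\pi]$, both $|\Re(\alpha)|$ and $|\Im(\alpha)|$ are volumes of compact definable sets in each of the following structures:
\begin{itemize}
\item $\R_{\exp}$ with parameters from $k_0(c,\sin c)$, for any real $c\neq0$, for example $c=\pi$;
\item $\R_{\RE}$ with parameters from $k_0(\Gamma(q)\mid q\in\Q,\ 0<q<1)$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{prop:normal} is the equivalence of (1) and (2). By Proposition~\ref{prop:naive}, a number lies in $\Per(k)$ if and only if its real and imaginary part do. So Theorem~\ref{thm:sep} gives the equivalence of (1) and (3). The last statement follows from Theorems~\ref{thm:exp} and~\ref{thm:restricted} and Lemma~\ref{lem:vol}~(4).
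\end{proof}

\begin{cor}\label{cor:kaiser}
Every real exponential period over $\Q$ is an integrated algebraic number in the sense of Kaiser. In particular, so is $\gamma$.
\end{cor}
\begin{proof}
We use two results of \cite{Kai}. The integrated algebraic numbers form a real closed field $\mathbb I$, by Theorem~A. Moreover, $\mathbb I$ contains every convergent integral of a function definable in the structure generated by the restricted integrated algebraic power series, see the introduction and Section~4 of that paper.

The series of $\log(1+x)$ and $\arcsin x$ are integrated algebraic. By taking inverse functions and using the addition formulas, we see that this structure defines ${\exp}|_{[0,1]}$ and ${\sin}|_{[0,1]}$. Hence $\Vol(\R_{\RE})\subset\mathbb I(i)$, and Lemma~\ref{lem:euler} gives $\gamma\in\mathbb I$. The field $\mathbb I(i)$ is algebraically closed, so by Theorem~\ref{thm:restricted} it contains $\Per(\Q)$.
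\end{proof}

\end{document}
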